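\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newcommand{\ko}{\mathcal K_o^n}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}

\title[The Ehrhard inequality for $p<1$]{The Ehrhard inequality and the Gaussian Minkowski problem for $p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ehrhard inequality is extended to $L_p$ combinations for every $p<1$. No symmetry or centering is required; the only hypothesis is that the bodies have Gaussian volume at least $\Phi(\sqrt{1-p})$. In particular, in every dimension, the Gaussian log-Brunn-Minkowski inequality holds for all convex bodies of Gaussian volume at least $\Phi(1)=0.8413\ldots$. Within this class, the $L_p$ Gaussian Minkowski problem, including its logarithmic and centro-affine cases, is solved for arbitrary measures. The volume threshold for uniqueness and the mass bound for existence are both optimal.
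\end{abstract}
\maketitle

\section{Introduction}

The classical Minkowski problem is tied to an inequality. Surface area measure is the first variation of volume, and it determines a convex body up to translation because volume satisfies the Brunn-Minkowski inequality. The same pairing governs Lutwak's $L_p$ theory \cite{Lut}. Let $\ko$ be the set of convex bodies in $\rn$ with the origin in their interiors. For $K,L\in\ko$ with support functions $h_K,h_L$, the \emph{$L_p$ combination} is
\[
(1-t)\cdot K+_pt\cdot L=\{x: x\cdot v\le M_p(h_K(v),h_L(v);t)\text{ for all }v\in\sn\},
\]
where $M_p(a,b;t)=((1-t)a^p+tb^p)^{1/p}$ and $M_0(a,b;t)=a^{1-t}b^t$.

The difficult range is $p<1$, which contains the logarithmic ($p=0$) and centro-affine ($p=-n$) Minkowski problems. There the combination is in general smaller than the Minkowski combination, and the Brunn-Minkowski inequality is false for general bodies. B\"or\"oczky-Lutwak-Yang-Zhang \cite{BLYZ} conjectured that for $o$-symmetric bodies it survives down to $p=0$. A proof appeared recently \cite{OAI} and was extended by Liu-Sun-Xiong \cite{LSX} to bodies with centroid at the origin. For $p<0$ the inequality fails even for $o$-symmetric boxes.

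Huang-Xi-Zhao \cite{HXZ} posed the Minkowski problem for the standard Gaussian measure $\gamma_n$, whose first variation at $K$ is the \emph{Gaussian surface area measure} $S_{\gamma_n,K}$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and put
\[
\ell(K)=\Phi^{-1}(\gamma_n(K)).
\]
The Ehrhard inequality \cite{Ehr} states that $\ell$ is concave under Minkowski addition. It was used in \cite{HXZ} to show that $S_{\gamma_n,K}$ determines $K$ among bodies of Gaussian volume at least $1/2$. Existence was obtained there for even measures of total mass less than $1/\sqrt{2\pi}$. Liu \cite{Liu} then introduced the measures $dS_{p,\gamma_n,K}=h_K^{1-p}\,dS_{\gamma_n,K}$ and the corresponding problem.

\medskip
\textbf{The $L_p$ Gaussian Minkowski problem.} Which finite Borel measures $\mu$ on $\sn$ can be written as
\begin{equation}\label{eq problem}
\mu=S_{p,\gamma_n,K}
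\end{equation}
with $K\in\ko$, and when is $K$ determined by $\mu$?
\medskip

If $\mu$ has a density $f$, then \eqref{eq problem} is the Monge-Amp\`ere type equation
\[
(2\pi)^{-n/2}\,h^{1-p}e^{-\frac{|\nabla h|^2+h^2}{2}}\det(\nabla^2h+hI)=f\qquad\text{on }\sn .
\]
The uniqueness theorem of \cite{HXZ} carries over to $p\ge1$, see \cite{Liu}. For $p<1$ the necessary inequality has been missing, and the Euclidean theory suggests that it should need symmetry or centering. Our main result is that large Gaussian volume is enough, for every $p<1$, with a threshold independent of the dimension.

\begin{theorem}[$L_p$ Ehrhard inequality]\label{thm main}
Let $p<1$, and let $K,L\in\ko$ satisfy $\gamma_n(K),\gamma_n(L)\ge\Phi(\sqrt{1-p})$. Then for $0<t<1$,
\begin{equation}\label{eq main}
\ell\big((1-t)\cdot K+_pt\cdot L\big)\ge M_p\big(\ell(K),\ell(L);t\big),
\end{equation}
with equality if and only if $K=L$.
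\end{theorem}

Large pieces of two parallel half-spaces come arbitrarily close to equality, so the right side cannot be improved. It follows from \eqref{eq main} that
\begin{equation}\label{eq concave}
\gamma_n\big((1-t)\cdot K+_pt\cdot L\big)\ge(1-t)\gamma_n(K)+t\gamma_n(L)\ge\gamma_n(K)^{1-t}\gamma_n(L)^t .
\end{equation}
For $p=0$, this is the log-Brunn-Minkowski inequality for arbitrary convex bodies of Gaussian volume at least $\Phi(1)$.

Let us explain the obstacle. As was observed by Kolesnikov-Milman \cite{KM1}, the infinitesimal form of the Ehrhard inequality is
\begin{equation}\label{eq KM}
\frac{d^2}{dt^2}\Big|_{t=0}\gamma_n([h_K+tf])\le-\frac{\ell(K)}{\varphi(\ell(K))}\Big(\int_{\sn}f\,dS_{\gamma_n,K}\Big)^2,
\end{equation}
where $[\,\cdot\,]$ denotes the Wulff shape. Along an $L_p$ combination, the second variation acquires the positive term $(1-p)\int f^2h_K^{-1}dS_{\gamma_n,K}$. The right side of \eqref{eq KM} cannot absorb it, as one sees by taking $f$ of mean zero. What is needed is a bound on the top eigenvalue of the second variation, and we obtain the optimal one.

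\begin{theorem}\label{thm spectral}
Let $K$ be a convex body of class $C^2_+$ with $\gamma_n(K)\ge1/2$. Then for all $f\in C^2(\sn)$,
\[
\frac{d^2}{dt^2}\Big|_{t=0}\gamma_n([h_K+tf])\le-\ell(K)\int_{\sn}f^2\,dS_{\gamma_n,K}.
\]
\end{theorem}

Equality is approached when $f=1$ and $K$ runs through balls converging to a half-space. The idea of the proof is to shrink $K$ along the top eigenfunction until its Gaussian volume is $1/2$. If $\Lambda$ is the top eigenvalue, we show that $\Lambda^2-\ell^2$ can only decrease during this motion. At the end it equals $\Lambda^2\ge0$.

For the Minkowski problem, the inequality yields a comparison principle.

\begin{theorem}\label{thm unique}
Let $p<1$ and $K,L\in\ko$ with $\gamma_n(K)\ge\Phi(\sqrt{1-p})$. If $S_{p,\gamma_n,L}\ge S_{p,\gamma_n,K}$, then $L\subset K$. In particular, \eqref{eq problem} has at most one solution of Gaussian volume at least $\Phi(\sqrt{1-p})$, and such a solution contains every other solution. For each $n$ and $p$, uniqueness fails if $\Phi(\sqrt{1-p})$ is replaced by a smaller number.
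\end{theorem}

A measure $S_{p,\gamma_n,K}$ is never concentrated in a closed hemisphere. For the normalized problem this is the only obstruction.

\begin{theorem}\label{thm normalized}
Let $p<1$ and let $\mu$ be a finite Borel measure on $\sn$ not concentrated in any closed hemisphere. For each $a\in[\Phi(\sqrt{1-p}),1)$ there is exactly one $K\in\ko$ such that $\gamma_n(K)=a$ and $S_{p,\gamma_n,K}=c\mu$ for some $c>0$.
\end{theorem}

Denote by $c_p(\mu)$ the value of $c$ at $a=\Phi(\sqrt{1-p})$. This number decides the problem without normalization.

\begin{theorem}\label{thm exist}
Let $p$ and $\mu$ be as in Theorem \ref{thm normalized}. Equation \eqref{eq problem} has a solution with $\gamma_n(K)\ge\Phi(\sqrt{1-p})$ if and only if $c_p(\mu)\ge1$. This is the case whenever the total mass of $\mu$ satisfies
\[
|\mu|\le m_p:=\frac1{\sqrt{2\pi}}\Big(\frac{1-p}{e}\Big)^{\frac{1-p}{2}},
\]
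and $m_p$ cannot be replaced by a larger number.
\end{theorem}

As $p\to1$, the two constants tend to the values $1/2$ and $1/\sqrt{2\pi}$ of \cite{HXZ}. We do not classify the solutions below the volume threshold. In Theorem \ref{thm main} some threshold is necessary, but we determine the best one only up to a factor $2$ in $1-\gamma_n$; see Example \ref{ex box}.

We close the introduction with a brief account of earlier work. The evenness assumption in the existence theorem of \cite{HXZ} was removed by Feng-Liu-Xu \cite{FLX}. Normalized solutions of \eqref{eq problem} were found by Liu \cite{Liu} for $p>0$ and by Feng-Hu-Xu \cite{FHX} for $p\le0$ and even $\mu$; see also \cite{SX,LLT}. Uniqueness for constant data was studied in \cite{CHLZ,IM,Hu}. We know of no earlier uniqueness theorem for $p<1$ that allows general measures.

Hosle-Kolesnikov-Livshyts \cite{HKL} proved the Gaussian log-Brunn-Minkowski inequality for $o$-symmetric bodies containing a ball of radius $\sqrt{(n+1)/2}$. For all $o$-symmetric bodies it now follows from \cite{OAI} and a theorem of Saroglou \cite{Sar}. These results give neither the form \eqref{eq main} nor negative $p$, and they are not used here.

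The spectral approach to $p<1$ is due to Kolesnikov-Milman \cite{KM2}. Combining the Perron-Frobenius theorem with an inequality for the facets goes back to Aleksandrov; see Shenfeld-van Handel \cite{SvH}. The monotonicity of $\Lambda^2-\ell^2$ appears to be new. Our existence proofs follow the usual variational scheme.

\section{Preliminaries}

This section fixes notation and lists the known results that we need. Our reference for convex bodies is Schneider \cite{Sch}. Throughout, $n\ge2$ and $B$ is the unit ball.

For $K\in\ko$ and a Borel set $\eta\subset\sn$, let $\nu_K^{-1}(\eta)$ be the set of points $x\in K$ with $x\cdot v=h_K(v)$ for some $v\in\eta$. Then
\begin{equation}\label{eq def}
S_{\gamma_n,K}(\eta)=(2\pi)^{-n/2}\int_{\nu_K^{-1}(\eta)}e^{-|x|^2/2}\,d\mathcal H^{n-1}(x).
\end{equation}
This measure has the same support as the classical surface area measure.

The Wulff shape of a positive continuous function $g$ on $\sn$ is
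\[
[g]=\{x: x\cdot v\le g(v)\text{ for all }v\in\sn\}.
\]
Its Gaussian volume depends continuously on $g$. We recall two standard facts (see \cite[Sections 2.2, 4.5, 7.5]{Sch}):
\begin{gather}
h_{[g]}\le g,\quad\text{with equality on }\operatorname{supp}S_{\gamma_n,[g]};\label{eq wulff}\\
h_L\le h_K\text{ on }\operatorname{supp}S_{\gamma_n,K}\quad\Longrightarrow\quad L\subset K.\label{eq support}
\end{gather}
If $K\in\ko$, $f\in C(\sn)$ and $g_t=h_K+tf+o(t)$ uniformly on $\sn$, then
\begin{equation}\label{eq var}
\frac{d}{dt}\Big|_{t=0}\gamma_n([g_t])=\int_{\sn}f\,dS_{\gamma_n,K}.
\end{equation}
This is \cite[Theorem 3.3]{HXZ}; the error term is handled by comparing with $h_K+t(f\pm\varepsilon)$.

The Ehrhard inequality \cite{Ehr} says that
\[
\ell((1-t)K+tL)\ge(1-t)\ell(K)+t\ell(L)
\]
for closed convex sets with Gaussian volume in $(0,1)$. It implies that $\gamma_n$ is log-concave on convex sets. The Gaussian isoperimetric inequality (see \cite{Lat}) gives, for $K\in\ko$ and $s>0$,
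\begin{equation}\label{eq iso}
\ell(K+sB)\ge\ell(K)+s,\qquad |S_{\gamma_n,K}|\ge\varphi(\ell(K)).
\end{equation}
A convex body has smaller Gaussian volume than each of its supporting half-spaces, so
\begin{equation}\label{eq inradius}
h_K>\ell(K)\quad\text{on }\sn.
\end{equation}

Finally, for $p<1$ and $s>0$ we write
\[
r_p=\sqrt{1-p},\qquad \theta_p(s)=\int_1^su^{p-1}\,du .
\]
Then $\theta_p(M_p(a,b;t))=(1-t)\theta_p(a)+t\theta_p(b)$ and $-\theta_p''(s)/\theta_p'(s)=(1-p)/s$. Both $\theta_p(s)$, for $s\ne1$, and $M_p(a,b;t)$, for $a\ne b$ and $0<t<1$, are strictly increasing in $p$. The function $s^{1-p}\varphi(s)$ increases on $(0,r_p]$, decreases on $[r_p,\infty)$, and has maximum $m_p$. It is the derivative of $\Phi$ with respect to $\theta_p$. Hence
\begin{equation}\label{eq tangent}
\Phi\circ\theta_p^{-1}\text{ is increasing and concave on }\theta_p([r_p,\infty)),
\end{equation}
which is why \eqref{eq main} implies \eqref{eq concave}.

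\section{The second variation of Gaussian volume}\label{section second}

The Gaussian volume of a polytope, as a function of its support numbers, is the distribution function of a Gaussian vector. In this section we treat nondegenerate vectors, for which everything is smooth.

Let $N\ge2$, and let $X=(X_1,\dots,X_N)$ be a centered Gaussian vector whose covariance matrix $\Sigma$ is positive definite with $\Sigma_{ii}=1$. For $z\in\mathbb R^N$ put
\[
F(z)=\mathbb P(X_i\le z_i\text{ for all }i),\qquad \ell(z)=\Phi^{-1}(F(z)).
\]
Subscripts on $F$ denote partial derivatives. For a fixed vector $\xi$ we write $\partial_\xi=\sum_i\xi_i\,\partial/\partial z_i$. Since $X$ has a positive density,
\[
F_i>0,\qquad F_{ij}>0\quad(i\ne j).
\]
Also $F(z)\le\Phi(z_i)$, that is, $\ell(z)\le z_i$ for each $i$.

\begin{lemma}\label{lemma inputs}
For all $z,\xi\in\mathbb R^N$ and all $i$,
\begin{align}
\partial_\xi^2F&\le-\frac{\ell}{\varphi(\ell)}\,(\partial_\xi F)^2,\label{eq ehr}\\
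\partial_\xi^2F_i&\le\frac{(\partial_\xi F_i)^2}{F_i}-\xi_i^2F_i.\label{eq facet}
\end{align}
\end{lemma}

\begin{proof}
Write $X=AG$ with $G$ standard Gaussian. Then $F(z)$ is the Gaussian volume of $C(z)=\{x: Ax\le z\}$, and $C((1-t)z+tw)\supset(1-t)C(z)+tC(w)$. By the Ehrhard inequality, $\ell$ is concave. Since $\partial_\xi^2F=\varphi(\ell)\big(\partial_\xi^2\ell-\ell(\partial_\xi\ell)^2\big)$, we get \eqref{eq ehr}.

The variables $Y_j=X_j-\Sigma_{ij}X_i$, $j\ne i$, form a Gaussian vector independent of $X_i$. Therefore
\[
F_i(z)=\varphi(z_i)\,\mathbb P(Y_j\le z_j-\Sigma_{ij}z_i\text{ for all }j\ne i).
\]
The second factor is a Gaussian distribution function composed with a linear map, so it is log-concave in $z$. Hence $\partial_\xi^2\log F_i\le-\xi_i^2$, which is \eqref{eq facet}.
\end{proof}

The next result is the key step of the paper.

\begin{theorem}\label{thm key}
If $F(z)\ge1/2$, then for all $\xi\in\mathbb R^N$,
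\[
\sum_{i,j}F_{ij}(z)\,\xi_i\xi_j\le-\ell(z)\sum_iF_i(z)\,\xi_i^2 .
\]
\end{theorem}

\begin{proof}
Let $\Lambda(z)$ be the maximum of $\sum F_{ij}\xi_i\xi_j/\sum F_i\xi_i^2$ over $\xi\ne0$. We must show that $\Lambda\le-\ell$ wherever $\ell\ge0$.

The number $\Lambda$ is the largest eigenvalue of the symmetric matrix $(F_{ij}/\sqrt{F_iF_j})$, whose off-diagonal entries are positive. By the Perron-Frobenius theorem, applied after adding a multiple of the identity, $\Lambda$ is simple and has a positive eigenvector. So there is a unique vector $f(z)$ with
\begin{equation}\label{eq eigen}
\sum_jF_{ij}f_j=\Lambda F_if_i,\qquad f_i>0,\qquad\sum_iF_if_i=1 .
\end{equation}
Because the eigenvalue is simple, $\Lambda$ and $f$ are smooth in $z$.

Fix a point $z$ with $\ell(z)\ge0$. Let $\xi$ be the constant vector $f(z)$, and put $\sigma_k=\sum_iF_i\xi_i^k$ at $z$. Then $\sigma_1=1$, and $\sigma_3\ge\sigma_2^2$ by the Cauchy-Schwarz inequality. At $z$ we have
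\[
\partial_\xi F=1,\qquad\partial_\xi^2F=\Lambda\sigma_2,\qquad\partial_\xi F_i=\Lambda F_i\xi_i .
\]
Thus \eqref{eq ehr} reads
\begin{equation}\label{eq step1}
-\Lambda\sigma_2\ge\frac{\ell}{\varphi(\ell)}=\ell\,\partial_\xi\ell .
\end{equation}
In particular, $\Lambda\le0$.

Now apply $\partial_\xi$ to the first equation in \eqref{eq eigen}, multiply by $\xi_i$, and sum over $i$. The terms containing $\partial_\xi f$ cancel, by \eqref{eq eigen} and the symmetry of $F_{ij}$. What remains is
\[
\sigma_2\,\partial_\xi\Lambda=\sum_i\xi_i\,\partial_\xi^2F_i-\Lambda\sum_i\xi_i^2\,\partial_\xi F_i .
\]
By \eqref{eq facet}, $\partial_\xi^2F_i\le(\Lambda^2-1)F_i\xi_i^2$. Since $\xi_i>0$, it follows that
\[
\sigma_2\,\partial_\xi\Lambda\le(\Lambda^2-1)\sigma_3-\Lambda^2\sigma_3=-\sigma_3\le-\sigma_2^2 .
\]
Hence $\partial_\xi\Lambda\le-\sigma_2$. Multiplying by $\Lambda\le0$ and using \eqref{eq step1}, we obtain
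\[
\Lambda\,\partial_\xi\Lambda\ge-\Lambda\sigma_2\ge\ell\,\partial_\xi\ell .
\]
We have shown that
\begin{equation}\label{eq monotone}
f\cdot\nabla(\Lambda^2-\ell^2)\ge0\qquad\text{on }\{F\ge1/2\}.
\end{equation}

Given $z^0$ with $F(z^0)\ge1/2$, solve $z'(s)=-f(z(s))$ with $z(0)=z^0$, and let $s_*=F(z^0)-1/2$. By \eqref{eq eigen}, $F(z(s))=F(z^0)-s$. As long as the solution exists and $0\le s\le s_*$, we have
\[
0\le\ell(z(s))\le z_i(s)\le z_i^0 .
\]
The solution stays in a compact set, so it exists on all of $[0,s_*]$. By \eqref{eq monotone} and $\ell(z(s_*))=0$,
\[
\Lambda(z^0)^2-\ell(z^0)^2\ge\Lambda(z(s_*))^2\ge0 .
\]
Since $\Lambda(z^0)\le0$, this gives $\Lambda(z^0)\le-\ell(z^0)$.
\end{proof}

As a consequence, $\ell$ inherits a differential inequality from the coordinates.

\begin{coro}\label{coro curve}
Let $z(t)$ be a $C^2$ curve in $\mathbb R^N$ and write $\ell=\ell(z(t))$. Suppose that at some time there is a number $\omega$ with $0\le\omega<\ell$ and $\ddot z_i\le\omega\dot z_i^2$ for all $i$. Then $\ddot\ell\le\omega\dot\ell^2$ at that time.
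\end{coro}

\begin{proof}
Put $\xi=\dot z$. Using Theorem \ref{thm key} and then \eqref{eq ehr},
\[
\frac{d^2}{dt^2}F(z(t))\le\partial_\xi^2F+\omega\sum_iF_i\xi_i^2\le\Big(1-\frac\omega\ell\Big)\partial_\xi^2F\le-(\ell-\omega)\varphi(\ell)\,\dot\ell^2 .
\]
The left side equals $\varphi(\ell)(\ddot\ell-\ell\dot\ell^2)$.
\end{proof}

\section{Isoperimetric inequalities for $L_p$ combinations}

We first transfer Corollary \ref{coro curve} to Wulff shapes. Dots denote derivatives in $t$.

\begin{lemma}\label{lemma wulff}
Let $I$ be a compact interval, and let $g_t(v)$ be positive and continuous on $I\times\sn$ and of class $C^2$ in $t$. Put $\ell_t=\ell([g_t])$. Let $\psi\in C^2(0,\infty)$ satisfy $\psi'>0$. Suppose there is a continuous function $\omega$ on $I$ such that $\ddot g_t\le\omega(t)\dot g_t^2$ on $I\times\sn$ and
\begin{equation}\label{eq open}
0\le\omega(t)<\min\Big\{\ell_t,\ -\frac{\psi''(\ell_t)}{\psi'(\ell_t)}\Big\}\qquad\text{for all }t\in I.
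\end{equation}
Then $\psi(\ell_t)$ is concave on $I$.
\end{lemma}

\begin{proof}
Let $v_1,v_2,\dots$ be dense in $\sn$. The sets
\[
P_N(t)=\{x: x\cdot v_i\le g_t(v_i)\text{ for }i\le N\}
\]
decrease to $[g_t]$. Their Gaussian volumes are continuous in $t$, so by Dini's theorem they converge to $\gamma_n([g_t])$ uniformly on $I$.

Let $G$ be a standard Gaussian vector in $\rn$, and let $Z_1,\dots,Z_N$ be standard normal variables independent of $G$ and of each other. For $0<\varepsilon<1$, the vector
\[
X_i=\sqrt{1-\varepsilon^2}\;G\cdot v_i+\varepsilon Z_i,\qquad i\le N,
\]
is of the kind considered in Section \ref{section second}. As $\varepsilon\to0$, its distribution function converges uniformly to the continuous distribution function of $(G\cdot v_i)_{i\le N}$.

Choosing $N$ large and then $\varepsilon$ small, we obtain a sequence of such distribution functions $F^k$ for which
\[
\ell^k_t=\Phi^{-1}\big(F^k(g_t(v_1),\dots,g_t(v_{N_k}))\big)
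\]
converges to $\ell_t$ uniformly on $I$. For large $k$, \eqref{eq open} holds with $\ell_t^k$ in place of $\ell_t$. Corollary \ref{coro curve} then gives
\[
\frac{d^2}{dt^2}\psi(\ell_t^k)\le\big(\omega(t)\psi'(\ell_t^k)+\psi''(\ell_t^k)\big)(\dot\ell_t^k)^2\le0,
\]
and concavity passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm spectral}]
For small $t$ and $s$, the function $h_K+tf+sf^2$ is the support function of a body of class $C^2_+$, whose Gaussian volume is smooth in $(t,s)$. Assume first that $\ell(K)>0$, and fix $0<\lambda<\omega<\ell(K)$. For $t$ near $0$, the function $g_t=h_K+tf+\frac\lambda2t^2f^2$ satisfies
\[
\ddot g_t=\lambda f^2\le\omega f^2(1+\lambda tf)^2=\omega\dot g_t^2 .
\]
Apply Lemma \ref{lemma wulff} with $\psi=\Phi$, for which $-\psi''(s)/\psi'(s)=s$. It shows that $\gamma_n([g_t])$ is concave near $t=0$. By the chain rule and \eqref{eq var}, this gives
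\[
\frac{d^2}{dt^2}\Big|_{t=0}\gamma_n([h_K+tf])+\lambda\int_{\sn}f^2\,dS_{\gamma_n,K}\le0 .
\]
Now let $\lambda\to\ell(K)$. If $\ell(K)=0$, apply the result to $sK$ and let $s\downarrow1$.
\end{proof}

For given $K,L\in\ko$, we abbreviate $K_{q,t}=(1-t)\cdot K+_qt\cdot L$. The next lemma gains a little in the exponent. This gain will supply all the equality conditions.

\begin{lemma}\label{lemma q}
Let $p<1$ and $K,L\in\ko$ with $\ell(K),\ell(L)\ge r_p$. Then there exists $q<p$ such that $\theta_p(\ell(K_{q,t}))$ is concave in $t\in[0,1]$.
\end{lemma}

\begin{proof}
Suppose first that
\begin{equation}\label{eq stay}
\ell(K_{p,t})\ge r_p\qquad\text{for all }t\in[0,1].
\end{equation}
For $q<1$, let $g_{q,t}=M_q(h_K,h_L;t)$. Since $\theta_q(g_{q,t})$ is affine in $t$,
\[
\ddot g_{q,t}=\frac{1-q}{g_{q,t}}\,\dot g_{q,t}^2\le\omega_q(t)\,\dot g_{q,t}^2,\qquad\text{where }\omega_q(t)=\frac{1-q}{\min_{\sn}g_{q,t}} .
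\]
By \eqref{eq wulff}, \eqref{eq inradius} and \eqref{eq stay},
\[
\omega_p(t)<\frac{1-p}{\ell(K_{p,t})}\le\ell(K_{p,t}).
\]
This is \eqref{eq open} for $q=p$ and $\psi=\theta_p$. All terms in \eqref{eq open} are continuous in $(q,t)$, so it remains true for $q$ near $p$. By Lemma \ref{lemma wulff}, $\theta_p(\ell(K_{q,t}))$ is concave for all $q$ near $p$, including $q=p$.

It remains to prove \eqref{eq stay}. The function $b(s)=\min_t\ell(sK_{p,t})$ is continuous on $[1,\infty)$ and tends to infinity. If \eqref{eq stay} fails, then $b(s)=r_p$ for some $s>1$. The $L_p$ combinations of $sK$ and $sL$ are the bodies $sK_{p,t}$, so this pair satisfies \eqref{eq stay}. The concavity just proved then gives $b(s)=\min\{\ell(sK),\ell(sL)\}>r_p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Take $q<p$ from Lemma \ref{lemma q}. Since $K_{q,t}\subset K_{p,t}$,
\[
\ell(K_{p,t})\ge\ell(K_{q,t})\ge M_p(\ell(K),\ell(L);t).
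\]
Clearly equality holds if $K=L$. Conversely, suppose equality holds in \eqref{eq main}. Then $K_{p,t}$ and $K_{q,t}$ are the same body $Q$. By \eqref{eq wulff},
\[
M_q(h_K,h_L;t)=h_Q=M_p(h_K,h_L;t)\qquad\text{on }\operatorname{supp}S_{\gamma_n,Q}.
\]
This forces $h_K=h_L=h_Q$ on that set, so $K,L\subset Q$ by \eqref{eq support}. But $\ell(Q)$ is a mean of $\ell(K)$ and $\ell(L)$ with positive weights. The three volumes therefore agree, and $K=L=Q$.
\end{proof}

Differentiating at $t=0$ gives the corresponding Minkowski inequality.

\begin{theorem}\label{thm mink}
Let $p<1$ and $K,L\in\ko$ with $\ell(K),\ell(L)\ge r_p$. If $K\ne L$, then, with $r=\ell(K)$,
\begin{align*}
\int_{\sn}\big(\theta_p(h_L)-\theta_p(h_K)\big)\,dS_{p,\gamma_n,K}&>r^{1-p}\varphi(r)\big(\theta_p(\ell(L))-\theta_p(r)\big)\\
&\ge\gamma_n(L)-\gamma_n(K).
\end{align*}
\end{theorem}

\begin{proof}
The second inequality is the tangent line inequality for \eqref{eq tangent}. For the first, take $q<p$ from Lemma \ref{lemma q}. We have
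\[
M_q(h_K,h_L;t)=h_K+t\,h_K\theta_q(h_L/h_K)+o(t)
\]
uniformly on $\sn$. By concavity and \eqref{eq var},
\[
\frac{r^{p-1}}{\varphi(r)}\int_{\sn}h_K\,\theta_q(h_L/h_K)\,dS_{\gamma_n,K}\ge\theta_p(\ell(L))-\theta_p(r).
\]
Moreover,
\[
h_K\theta_q(h_L/h_K)\le h_K\theta_p(h_L/h_K)=h_K^{1-p}\big(\theta_p(h_L)-\theta_p(h_K)\big),
\]
with equality only where $h_K=h_L$. This proves the first inequality in its non-strict form. If it were an equality, then $h_K=h_L$ on $\operatorname{supp}S_{\gamma_n,K}$. Both sides would vanish, so $\ell(L)=\ell(K)$, while $L\subset K$ by \eqref{eq support}. This would give $K=L$.
\end{proof}

Theorem \ref{thm main} also has a consequence for chance constraints in stochastic optimization. For independent coordinates, the following result is due to Henrion-Strugarek \cite{HS}, with the same threshold; for related results on dependent coordinates, see \cite{LAMR}. It turns out that correlations cost nothing.

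\begin{coro}
Let $X$ be a centered Gaussian vector in $\mathbb R^N$ with arbitrary covariance. Let $p<1$, and let $g_1,\dots,g_N$ be positive functions on a convex set $D$ such that each $\theta_p\circ g_i$ is concave. If $\Phi(\sqrt{1-p})\le a<1$, then
\[
\{y\in D:\mathbb P(X_i\le g_i(y)\text{ for all }i)\ge a\}
\]
is convex.
\end{coro}

\begin{proof}
Write $X_i=w_i\cdot G$ with $G$ standard Gaussian in some $\rn$, and put $P(y)=\{x:w_i\cdot x\le g_i(y)\text{ for all }i\}$. Let $y_0,y_1$ belong to the set in question, and fix $s>1$. For large $R$, the bodies $sP(y_0)\cap RB$ and $sP(y_1)\cap RB$ have Gaussian volume at least $a$. By Theorem \ref{thm main}, so do their $L_p$ combinations. These are contained in $sP((1-t)y_0+ty_1)$, because
\[
M_p(g_i(y_0),g_i(y_1);t)\le g_i((1-t)y_0+ty_1).
\]
Now let $s\downarrow1$.
\end{proof}

\section{Uniqueness of solution}

We now prove the comparison principle. The optimality of the threshold is shown in Example \ref{ex unique}.

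\begin{proof}[Proof of Theorem \ref{thm unique}]
Let $Q$ be the convex hull of $K\cup L$, and let $U=\{h_Q>h_K\}$. Then $h_Q=h_L$ on $U$. Since $L\subset Q$, we have $\nu_L^{-1}(\eta)\subset\nu_Q^{-1}(\eta)$ for every Borel set $\eta\subset U$. By \eqref{eq def} and the hypothesis,
\[
S_{p,\gamma_n,Q}\ge S_{p,\gamma_n,L}\ge S_{p,\gamma_n,K}\qquad\text{on }U.
\]
The function $w=\theta_p(h_Q)-\theta_p(h_K)$ is nonnegative and vanishes outside $U$. Hence
\begin{equation}\label{eq compare}
\int_{\sn}w\,dS_{p,\gamma_n,K}\le\int_{\sn}w\,dS_{p,\gamma_n,Q}.
\end{equation}
On the other hand, $\ell(Q)\ge\ell(K)\ge r_p$. If $Q\ne K$, then Theorem \ref{thm mink}, applied in both orders, gives
\[
\int_{\sn}w\,dS_{p,\gamma_n,K}>\gamma_n(Q)-\gamma_n(K)>\int_{\sn}w\,dS_{p,\gamma_n,Q}.
\]
This contradicts \eqref{eq compare}. So $Q=K$, that is, $L\subset K$. The uniqueness statement follows by exchanging the roles of two solutions.
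\end{proof}

\section{Existence of solutions}

In this section $p<1$, and $\mu$ is a finite Borel measure not concentrated in any closed hemisphere. For $K\in\ko$ we put
\[
E(K)=\int_{\sn}\theta_p(h_K)\,d\mu,\qquad\Gamma(K)=\gamma_n(K)-E(K).
\]

\subsection{$C^0$ estimate}

For $p<0$ the functional $E$ is bounded above, so it does not control the diameter. We use truncation instead: cutting off a distant part of a body lowers $E$ by a polynomial amount and costs only an exponentially small amount of volume.

\begin{lemma}\label{lemma C0}
Let $1/2<a<1$. On the set $\{K\in\ko:\gamma_n(K)\ge a\}$, the functional $E$ attains its minimum and $\Gamma$ attains its maximum.
\end{lemma}

\begin{proof}
Let $r=\Phi^{-1}(a)>0$. By \eqref{eq inradius}, every admissible body contains $rB$. By the Blaschke selection theorem, it suffices to find $R$ with the following property: for each admissible $K\not\subset RB$ there is an admissible $K'\subset RB$ with $E(K')\le E(K)$ and $\Gamma(K')\ge\Gamma(K)$.

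The function $u\mapsto\int(u\cdot v)_+\,d\mu(v)$ has a positive minimum on $\sn$. So there is $\beta\in(0,1)$ such that $\mu(\{v:u\cdot v\ge\beta\})\ge\beta$ for all $u\in\sn$. For large $\rho$, put
\[
\varepsilon=1-\gamma_n(\rho B),\qquad\delta=r-\Phi^{-1}(a-\varepsilon).
\]
Both numbers decay faster than any power of $\rho$. We may therefore fix $\rho>r$ so that $\delta\le\rho$ and
\begin{equation}\label{eq rho}
\varepsilon+\delta r^{p-1}|\mu|\le\beta\,\theta_p(2)\rho^p .
\end{equation}

Let $R=2\rho/\beta$, and let $K\not\subset RB$ be admissible. Then $Ru\in K$ for some $u\in\sn$. Set $K''=K\cap\rho B$ and $K'=K''+\delta B\subset RB$. We have
\[
\gamma_n(K')\ge\gamma_n(K'')\ge\gamma_n(K)-\varepsilon\ge a-\varepsilon,
\]
and $K'$ is admissible by \eqref{eq iso} and the choice of $\delta$.

Where $u\cdot v\ge\beta$, we have $h_K(v)\ge2\rho$ and $h_{K''}(v)\le\rho$. Since $\theta_p(2\rho)-\theta_p(\rho)=\theta_p(2)\rho^p$,
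\[
E(K'')\le E(K)-\beta\,\theta_p(2)\rho^p .
\]
Since $h_{K''}\ge r$ and $\theta_p$ is concave, $E(K')\le E(K'')+\delta r^{p-1}|\mu|$. By \eqref{eq rho}, $E(K')\le E(K)-\varepsilon$. Hence also $\Gamma(K')\ge\Gamma(K)$.
\end{proof}

\subsection{The normalized problem}

\begin{proof}[Proof of Theorem \ref{thm normalized}]
Let $K$ minimize $E$ subject to $\gamma_n(K)\ge a$. Shrinking $K$ lowers $E$, so $\gamma_n(K)=a$. Suppose $f\in C(\sn)$ and $\int f\,dS_{\gamma_n,K}>0$. By \eqref{eq var}, the body $[h_K+tf]$ is admissible for small $t>0$. By \eqref{eq wulff},
\[
\int_{\sn}\theta_p(h_K+tf)\,d\mu\ge E([h_K+tf])\ge E(K),
\]
and so $\int fh_K^{p-1}d\mu\ge0$. A nonzero linear functional that is nonnegative on the half-space $\{f:\int f\,dS_{\gamma_n,K}>0\}$ is a positive multiple of $S_{\gamma_n,K}$. Thus $S_{p,\gamma_n,K}=c\mu$ for some $c>0$.

Suppose $L\ne K$ also has Gaussian volume $a$, and $S_{p,\gamma_n,L}=c'\mu$ with $c'>0$. Theorem \ref{thm mink} gives $c'(E(K)-E(L))>0$, which contradicts the minimality of $K$.
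\end{proof}

\subsection{Removing the normalization}

\begin{proof}[Proof of Theorem \ref{thm exist}]
Let $K_*$ be the minimizer found above for $a=\Phi(r_p)$, and write $c=c_p(\mu)$. Thus $S_{p,\gamma_n,K_*}=c\mu$.

Suppose $c<1$ and $K$ solves \eqref{eq problem} with $\gamma_n(K)\ge\Phi(r_p)$. Then $S_{p,\gamma_n,K}\ge S_{p,\gamma_n,K_*}$, so $K\subset K_*$ by Theorem \ref{thm unique}. Comparing volumes gives $K=K_*$, and hence $c=1$, a contradiction.

If $c=1$, then $K_*$ is a solution. Suppose $c>1$, and let $K$ maximize $\Gamma$ subject to $\gamma_n(K)\ge\Phi(r_p)$. Among bodies of Gaussian volume exactly $\Phi(r_p)$, the functional $\Gamma$ is largest at $K_*$. By \eqref{eq var},
\[
\frac{d}{ds}\Big|_{s=0^+}\Gamma(K_*+sB)=(c-1)\int_{\sn}h_{K_*}^{p-1}\,d\mu>0 .
\]
Therefore $\gamma_n(K)>\Phi(r_p)$. For any $f\in C(\sn)$, the body $[h_K+tf]$ is then admissible for small $|t|$. By \eqref{eq wulff}, the function
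\[
t\mapsto\gamma_n([h_K+tf])-\int_{\sn}\theta_p(h_K+tf)\,d\mu
\]
has a local maximum at $t=0$. By \eqref{eq var}, $dS_{\gamma_n,K}=h_K^{p-1}d\mu$, which is \eqref{eq problem}.

Finally, \eqref{eq inradius} and \eqref{eq iso} give
\[
c\,|\mu|=\int_{\sn}h_{K_*}^{1-p}\,dS_{\gamma_n,K_*}>r_p^{1-p}\varphi(r_p)=m_p .
\]
So $|\mu|\le m_p$ implies $c>1$, and the solution then has $\gamma_n(K)>\Phi(r_p)$. The optimality of $m_p$ is shown in Example \ref{ex mass}.
\end{proof}

\section{Appendix}

Three examples show how far the constants can be pushed. In each of them, $n\ge2$ and $p<1$ are arbitrary.

\begin{example}\label{ex mass}
If $\mu$ has an atom of mass at least $m_p$, then \eqref{eq problem} has no solution of any volume. Such measures can have full support and total mass arbitrarily close to $m_p$.
\end{example}

\begin{proof}
Let $K\in\ko$ and $v\in\sn$. The face of $K$ with normal $v$ is a bounded subset of the hyperplane $\{x\cdot v=h_K(v)\}$. By \eqref{eq def},
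\[
S_{p,\gamma_n,K}(\{v\})<h_K(v)^{1-p}\varphi(h_K(v))\le m_p .
\]
For the second claim, add a small multiple of spherical Lebesgue measure to $m_p\delta_v$.
\end{proof}

\begin{example}\label{ex unique}
For each $a<\Phi(\sqrt{1-p})$, there are two distinct bodies in $\ko$ of Gaussian volume greater than $a$ with the same $L_p$ Gaussian surface area measure.
\end{example}

\begin{proof}
Choose $0<r<r_p$ with $\Phi(r)>a$, and let $L=RB\cap\{x_1\le r\}$. As $R\to\infty$, $\gamma_n(L)$ increases to $\Phi(r)$, and
\[
|S_{p,\gamma_n,L}|\le r^{1-p}\varphi(r)+O\big(R^{n-p}e^{-R^2/2}\big).
\]
For large $R$ we therefore have $a<\gamma_n(L)<\Phi(r_p)$ and $|S_{p,\gamma_n,L}|<m_p$. By Theorem \ref{thm exist}, some body of Gaussian volume at least $\Phi(r_p)$ has the same measure as $L$.
\end{proof}

\begin{example}\label{ex box}
For each $a<2\Phi(\sqrt{1-p})-1$, there are $K,L\in\ko$ with $\gamma_n(K)=\gamma_n(L)>a$ and $\gamma_n(\frac12\cdot K+_p\frac12\cdot L)<\gamma_n(K)$.
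\end{example}

\begin{proof}
Choose $0<r<r_p$ with $2\Phi(r)-1>a$. Let
\[
K=[-r+\varepsilon,r+\varepsilon]\times[-R,R]^{n-1},\qquad L=-K,
\]
with $R$ large and $\varepsilon$ small. The $L_p$ midpoint of $K$ and $L$ is contained in $[-s,s]\times[-R,R]^{n-1}$, where
\[
s=M_p(r-\varepsilon,r+\varepsilon;\tfrac12)=r-\frac{1-p}{2r}\varepsilon^2+O(\varepsilon^3).
\]
By Taylor's formula,
\[
\gamma_1([-s,s])-\gamma_1([-r+\varepsilon,r+\varepsilon])=\Big(r-\frac{1-p}{r}\Big)\varphi(r)\,\varepsilon^2+O(\varepsilon^3).
\]
This is negative for small $\varepsilon$, because $r^2<1-p$.
\end{proof}

Thus the least Gaussian volume above which the log-Brunn-Minkowski inequality holds for all convex bodies lies between $2\Phi(1)-1=0.6826\ldots$ and $\Phi(1)=0.8413\ldots$, in every dimension. Its exact value remains to be found.

\end{document}
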